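\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\rk}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Moduli in the Strata of the Monster Tower]{Moduli in the Strata \\ of the Monster Tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castro, Colley, Kennedy, and Shanbrom stratified the monster tower by code words. We measure how far their strata are from being orbits of the diffeomorphism group of the base. For every base dimension $m$ and every level $k$, we determine the number of moduli with an error of at most $6$. For large $m$ it is $k(k-4)/3-\log_2k+O(1)$. We also bound the number of moduli in each stratum in terms of its code word, and we show that for fixed $m$ and $\nu$ the number of strata with exactly $\nu$ moduli has order of magnitude $k^{m+\nu}m^k$.
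\end{abstract}

\maketitle

The monster space $M(k)$ parametrizes curvilinear data of order $k$ on a smooth base $M$ of dimension $m$. In \cite{CCKS}, Castro, Colley, Kennedy, and Shanbrom divide it into strata labeled by code words. Their main theorem says that these strata are smooth and nonempty, and gives their codimensions and adjacencies. They point out that the orbits of the local diffeomorphisms of $M$ form a finer decomposition, and they raise the problem of understanding where and why this decomposition has moduli.

Here we count the moduli. With $d=\min\{m,\lfloor 2k/3\rfloor\}$, we prove that their number at level $k$ differs by at most $6$ from
$$
(d-1)k-\left\lceil\frac{(d+1)(3d-1)}{4}\right\rceil-\log_2k-2 .
$$
This holds for all $m\ge2$ and $k\ge3$. We also identify two features of a code word that force moduli in its stratum. If its multiplicity sequence decays quickly, then only jets of low order act, and the orbits are small. If its subscripts shrink too often, then the stratum has more nonzero parameters than a torus can rescale. The second observation is precise enough to give, up to a constant factor, the number of strata having any prescribed number of moduli.

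Section \ref{basics} describes the tower and reviews earlier work. Section \ref{codewords} attaches numerical invariants to a code word, and Section \ref{strata} states the main Theorem \ref{main}. The tools for its proof are orders of vanishing in a chart (Section \ref{charts}) and lifted vector fields (Section \ref{fields}). The proof occupies Section \ref{proof}, and the strata are counted in Section \ref{counting}.

%%%%%%%%%%%%
\section{The monster tower and its symmetries} \label{basics}

Let $M$ be a complex manifold of dimension $m\ge2$. Put $M(0)=M$ and $\Delta_0=TM$. Recursively, $M(k)$ is the bundle of lines in $\Delta_{k-1}$. The fiber of the \emph{focal bundle} $\Delta_k\subset TM(k)$ at such a line consists of the tangent vectors that project into it. For $P\in M(k)$ and $j\le k$, we write $P_j$ for the image of $P$ in $M(j)$.

Local automorphisms of $M$ lift to the tower. Since they act transitively on $M$, we take $M=\CC^m$ and study the fiber $F(m,k)$ of $M(k)$ over the origin. It is a projective variety of dimension $(m-1)k$. Automorphisms fixing the origin act on it through the algebraic group $G$ of their $k$-jets, an extension of $GL_m$ by a unipotent group. For $m\ge3$, the orbits correspond to the local equivalence classes of the distributions called special $(m-1)$-flags of length $k$; see \cite{SY, CM}. (For $m=2$, Goursat distributions are classified by the larger contact group. We always use $G$.)

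Montgomery and Zhitomirskii studied the tower over a surface in \cite{MZ1, MZ2}. We use two of their ideas: following an isotropy group up the tower, and studying a point through a curve that realizes it. These were carried to higher dimensions by Castro and Howard \cite{CH} and by Castro and Montgomery \cite{CM}, who classified the singularities of codimension at most two.

For $m=3$, there are finitely many orbits at each level $k\le4$, and $34$ at level $4$ \cite{MP1, CH}. Mormul and Pelletier \cite{MP1} exhibited a modulus at level $7$. The closest predecessor of our work is Mormul's paper \cite{Mor5}, which uses computations of Weber to show that moduli appear at level $5$, in exactly three of his $41$ singularity classes. Sikorski \cite{Sik} has recently shown that the homogeneous points of different singularity classes are distinguished by their weights. For $m\ge3$ we know of no earlier result giving the rate of growth of the number of moduli.

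%%%%%%%%%%%%
\section{Code words and multiplicities} \label{codewords}

As in \cite{CCKS}, a \emph{code word} is a string $W=V_{A_1}V_{A_2}\cdots V_{A_k}$ in which
$$
A_1=\emptyset,\qquad A_j\subset A_{j-1}\cup\{j\},\qquad |A_j|<m .
$$
One writes $R$ for $V_\emptyset$. Let $n_j$ be the number of subscripts containing $j$, with $n_{k+1}=0$. The \emph{breadth} and the \emph{descent} of $W$ are
$$
w=1+\max_j|A_j|,\qquad \beta=\sum_{j=2}^k\max\{0,\,|A_{j-1}|-|A_j|\}.
$$

For $1\le i\le k$ put $\pi(i)=i+1+n_{i+1}$. Thus $i+1\in A_l$ exactly when $i<l<\pi(i)$. Define the \emph{multiplicities} $e_1\ge\dots\ge e_k=e_{k+1}=1$ by
\begin{equation} \label{proximity}
e_i=e_{i+1}+e_{i+2}+\dots+e_{\pi(i)} .
\end{equation}
This is Lejeune-Jalabert's proximity relation \cite{L-J}. Finally, put
$$
\sigma_j=e_1+\dots+e_j,\qquad r=\lfloor\sigma_k/e_1\rfloor .
$$

\begin{example} \label{wordexample}
The word $RV_2V_{23}RV_5V_{56}R$ has breadth $3$ and descent $4$. Its multiplicities $e_1,\dots,e_7$ are $16,8,4,4,2,1,1$, and $r=2$.
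\end{example}

\begin{lemma} \label{growth}
Let $N_i$ be the number of $j>i$ with $A_j\ne\emptyset$. Then $e_i\le2^{N_i}$.
\end{lemma}

\begin{proof}
Put $l=n_{i+1}$. The sets $A_{i+1},\dots,A_{i+l}$ are nonempty, so (\ref{proximity}) and descending induction give $e_i\le2^{N_i}\bigl(\sum_{a=1}^{l}2^{-a}+2^{-l}\bigr)=2^{N_i}$.
\end{proof}

%%%%%%%%%%%%
\section{Strata and moduli} \label{strata}

For $j\ge2$, the divisor at infinity $I_j\subset M(j)$ consists of the lines tangent to the fibers of $M(j-1)\to M(j-2)$. Let $I_j[l]\subset M(j+l)$ be its $l$th prolongation, as in \cite{CCKS}; its equations are recalled in Section \ref{charts}. The code word of a point $P$ is given by the rule that $j\in A_l$ if and only if $P_l\in I_j[l-j]$. Let $S_W$ be the set of points of $F(m,k)$ with code word $W$. It is invariant under $G$, and by the main theorem of \cite{CCKS} it is smooth and nonempty, with
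\begin{equation} \label{dimstratum}
\dim S_W=(m-1)k-\sum_j|A_j| .
\end{equation}

\begin{definition}
Let $Y\subset F(m,k)$ be an invariant constructible set, and let $Y_i$ be the union of its orbits of dimension $i$. The \emph{number of moduli} of $Y$ is
$$
\mu(Y)=\max\{\dim Y_i-i : Y_i\neq\emptyset\}.
$$
We write $\mu(m,k)=\mu(F(m,k))=\max_W\mu(S_W)$.
\end{definition}

This is the usual modality of a group action, the largest number of parameters in a family of orbits. It vanishes exactly when $Y$ has finitely many orbits. For a given $k$, put
$$
\varphi(d)=(d-1)k-\left\lceil\frac{(d+1)(3d-1)}4\right\rceil,\qquad
\Phi(m,k)=\varphi\bigl(\min\{m,\lfloor2k/3\rfloor\}\bigr).
$$

\begin{theorem} \label{main}
Let $m\ge2$ and $k\ge3$.
\begin{enumerate}
\item For each code word $W$, every orbit in $S_W$ has dimension at least $(m-1)(r-1)$ and at most $m\binom{r+m}{m}-m$.
\item For each code word $W$, we have $\mu(S_W)\ge\beta-w$.
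\item The largest number of moduli in a stratum satisfies
$$
\Phi(m,k)-\log_2k-8\;<\;\mu(m,k)\;\le\;\Phi(m,k)-\log_2k+4 .
$$
\end{enumerate}
\end{theorem}

\begin{example}
The stratum of the word in Example \ref{wordexample} has moduli for every $m\ge3$.
\end{example}

\begin{example}
For special $2$-flags of length $k\ge5$,
$$
2k-\log_2k-16<\mu(3,k)\le2k-\log_2k-4 .
$$
At the other extreme, $\Phi(m,k)=\lceil k(k-4)/3\rceil$ for all $m\ge\lfloor2k/3\rfloor$.
\end{example}

We do not determine the exact value of $\mu(m,k)$ within the interval in (3).

The theorem also holds over a real base, with dimensions of semialgebraic sets. At a real point the real and complex orbits have the same dimension, which gives (1) and the upper bound in (3). The lower bounds will be deduced from estimates valid at every point of a stratum, together with Lemma \ref{monotone}, whose proof works over $\mathbb R$.

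%%%%%%%%%%%%
\section{Coordinate charts} \label{charts}

We use the charts $\cC(p_1\dots p_k)$ of \cite{L-J, CCKS}, where $1\le p_j\le m$. There are $m$ active coordinates $x_1^j,\dots,x_m^j$ at each level $j$, beginning with the coordinates $x_q^0=x_q$ of $\CC^m$. (Superscripts on coordinates denote levels.) The differentials $dx_q^{j-1}$ are homogeneous coordinates on the fibers of $M(j)\to M(j-1)$, and the chart is the locus where the differential of $z_j=x_{p_j}^{j-1}$ is nonzero. For a function $f$ on $M(j-1)$, the ratio $D_jf=df/dz_j$ on the tautological line is a function on the chart of $M(j)$. The active coordinates at level $j$ are
$$
x_{p_j}^j=z_j,\qquad x_q^j=D_jx_q^{j-1}\quad(q\ne p_j).
$$
We call the last $m-1$ of these the \emph{new} coordinates.

By \cite[Section 5]{CCKS}, the locus $I_{i+1}[l-1]$ misses the chart if $p_i$ occurs among $p_{i+1},\dots,p_{i+l}$, and otherwise has the equations
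\begin{equation} \label{equations}
x_{p_i}^{i+1}=\dots=x_{p_i}^{i+l}=0 .
\end{equation}
Consequently, in the fiber $\PP^{m-1}$ over $P_{j-1}$, where $j\ge2$, each $i\in A_{j-1}\cup\{j\}$ determines a \emph{critical hyperplane} $dx_{p_{i-1}}^{j-1}=0$. These are distinct coordinate hyperplanes, and $A_j$ records which of them contain $P_j$.

\begin{lemma} \label{flag}
For $\rho\le m$, let $U_\rho=RV_2V_{23}\cdots V_{23\dots\rho}$. The stratum $S_{U_\rho}$ is the $GL_m$-orbit of the origin of $\cC(12\dots\rho)$.
\end{lemma}

\begin{proof}
By induction we may assume that $P_{\rho-1}$ is the origin of its chart. Then $P_\rho$ is an arbitrary point of the linear space $dx_1^{\rho-1}=\dots=dx_{\rho-1}^{\rho-1}=0$. Linear substitutions in $x_\rho,\dots,x_m$ fix $P_{\rho-1}$ and act transitively on this space.
\end{proof}

Now fix $P\in S_W$ and a chart containing it. Define a curve germ $\gamma(s)$ through $P$ by setting $x_q^k=x_q^k(P)+s$ for all $q$, and integrating the equations $dx_q^{j-1}=x_q^j\,dz_j$ ($q\ne p_j$) from $j=k$ down to $j=1$. No coordinate is constant on $\gamma$, and $df=(D_jf)\,dz_j$ along $\gamma$ for every function germ $f$ on $M(j-1)$. Let $\ord$ denote the order of vanishing along $\gamma$ at $s=0$.

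\begin{lemma} \label{orders}
For every germ $f$ on $M(j-1)$ at $P_{j-1}$,
$$
\ord\bigl(f-f(P)\bigr)=e_j+\ord D_jf .
$$
\end{lemma}

\begin{proof}
The formula holds with $e'_j=\ord(z_j-z_j(P))$ in place of $e_j$, and $e'_k=1$. Let $i<k$. The function $D_l\cdots D_{i+1}z_i$ equals $x_{p_i}^l$ until the index $p_i$ recurs, and equals $1$ at the first recurrence. By (\ref{equations}) it vanishes at $P$ for $i<l<\pi(i)$. If $\pi(i)\le k$, it does not vanish for $l=\pi(i)$; if $\pi(i)=k+1$, it has order $1$ for $l=k$. In both cases the $e'_i$ satisfy (\ref{proximity}), so $e'_i=e_i$.
\end{proof}

Let $\fm$ be the maximal ideal of the local ring of $\CC^m$ at the origin. The \emph{position} $\pos f$ of $f\in\fm$ at $P$ is the least $j\le k$ such that $(D_j\cdots D_1f)(P)\ne0$, or $\infty$ if there is none. By Lemma \ref{orders},
\begin{equation} \label{position}
\pos f=j\iff\ord f=\sigma_j,\qquad \pos f=\infty\iff\ord f>\sigma_k .
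\end{equation}
The position depends only on the $k$-jet of $f$. A change of coordinates or of chart multiplies each $dz_j$ along $\gamma$ by a unit, so (\ref{position}) persists for the same curve $\gamma$. Hence the position is independent of these choices.

Let $J=\{j_1<\dots<j_n\}$ be the set of finite positions of elements of $\fm$. Let $H=\{h_1<\dots<h_d\}$ consist of those members of $J$ that are not positions of elements of $\fm^2$. Both sets are invariants of the orbit of $P$. If $K$ is the ideal of functions of infinite position, then
$$
n=\dim\fm/K,\qquad d=\dim\fm/(\fm^2+K)\le m .
$$
The powers $z_1,z_1^2,\dots,z_1^r$ have distinct finite positions, so
\begin{equation} \label{powers}
n-d\ge r-1,\qquad\text{and}\qquad \sigma_k-\sigma_{j_a}\ge e_1\quad\text{for }a\le r-1 .
\end{equation}

%%%%%%%%%%%%
\section{Vector fields} \label{fields}

Let $X$ be a vector field on $\CC^m$ with coefficients in $\fm$. We use the same letter for its lift to the tower. The values of these lifts at $P$ form the tangent space of the orbit $G\cdot P$. Differentiating $D_jf=df/dz_j$ gives
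\begin{equation} \label{commutator}
X(D_jf)=D_j(Xf)-(D_jXz_j)\,D_jf .
\end{equation}
Hence the components $v_q^j=Xx_q^j$ satisfy the prolongation formulas
\begin{equation} \label{lift}
v_{p_j}^j=v_{p_j}^{j-1},\qquad v_q^j=D_jv_q^{j-1}-x_q^j\,D_jv_{p_j}^{j-1}\quad(q\ne p_j);
\end{equation}
compare \cite{MP2} for $m=3$. We begin with two sufficient conditions for vanishing at $P$.

\begin{lemma} \label{trivial}
The lift of $X$ vanishes at $P$ in each of the following cases:
\begin{enumerate}
\item $\ord Xx_q>\sigma_k$ for all $q$;
\item for some $\rho<k$, all coordinates of $P_\rho$ are zero, and $\ord Xx_q>\ord x_q+\sigma_k-\sigma_{\rho+1}$ for all $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{lift}) and Lemma \ref{orders}, the number $\min_q\ord v_q^j$ drops by at most $e_j$ in passing from level $j-1$ to level $j$. This proves (1).

For (2), put $l=\sigma_k-\sigma_{\rho+1}+1$. We claim that $\ord v_q^j\ge\ord x_q^j+l$ for all $q$ and all $j\le\rho+1$. Assume this at level $j-1\le\rho$. The coordinates at that level vanish at $P$, so $\ord D_jv_{p_j}^{j-1}\ge l$, and $\ord D_jv_q^{j-1}\ge\ord x_q^j+l$ for $q\ne p_j$. The claim follows from (\ref{lift}). Above level $\rho+1$ the minimal order drops by at most $l-1$ in total, so it stays positive.
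\end{proof}

Next we find necessary conditions. Let $T$ be the set of levels $t$ at which the index $p_t$ occurs for the first time; note that $1\in T$. For $t\in T$, consider the fields $X$ whose lift vanishes at $P$ and which annihilate $x_{p_1},\dots,x_{p_{t-1}}$. Let $E_t\subset J$ be the set of finite positions of the functions $Xx_{p_t}$ for these fields.

\begin{lemma} \label{stabilizer}
We have
\begin{equation} \label{orbitbound}
\dim G\cdot P\ge mn-\sum_{t\in T}|E_t| .
\end{equation}
Moreover:
\begin{enumerate}
\item if $j\in E_t$, then $j\ge t$;
\item if $j\in E_t$ and $t>1$, then $\sigma_k-\sigma_j\le e_{t-1}-2$;
\item for each $i\le k$, at most $|A_i|+1$ elements $t\le i$ of $T$ satisfy $t\in E_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $X$ annihilates $x_{p_1},\dots,x_{p_{t-1}}$, where $t\le k+1$. By (\ref{lift}), for $j<t$ we have
\begin{equation} \label{triangular}
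v_q^j=\begin{cases}0&\text{if }q\in\{p_1,\dots,p_{t-1}\},\\ D_j\cdots D_1(Xx_q)&\text{otherwise.}\end{cases}
\end{equation}
This gives (1).

Choose a function $f_j$ of position $j$ for each $j\in J$. Consider the span of the fields $f_j\,\partial/\partial x_q$, omitting those with $q=p_t$ and $j\in E_t$ for some $t\in T$. Suppose that a field in this span vanishes at $P$. By the definition of $E_t$ and induction on $t$, it annihilates every $x_{p_t}$. By (\ref{triangular}) with $t=k+1$, its other coefficients have infinite position, so they are zero as well. This proves (\ref{orbitbound}).

For (2), let $X$ vanish at $P$. Use a dot for $d/ds$ along $\gamma$, and let $\omega_j$ be the least order of a $2\times2$ minor of the vectors $v^j$ and $\dot x^j$. Then $\omega_k\ge1$. For $p=p_j$, consider the vector
$$
\eta=v^{j-1}-v_p^{j-1}\,\dot x^{j-1}/\dot z_j .
$$
It vanishes at $s=0$, its component $\eta_p$ is zero, and (\ref{lift}) gives
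$$
\dot\eta_q=v_q^j\dot x_p^j-v_p^j\dot x_q^j\qquad(q\ne p).
$$
Thus the components of $\eta$ have order at least $\omega_j+1$. Those of $\dot x^{j-1}$ have order at least $e_j-1$, and $v^{j-1}\wedge\dot x^{j-1}=\eta\wedge\dot x^{j-1}$. Hence $\omega_{j-1}\ge\omega_j+e_j$, and so
$$
\omega_{t-1}\ge1+\sigma_k-\sigma_{t-1} .
$$
Now let $X$ be a field showing that $j\in E_t$. By (\ref{triangular}), the minor at level $t-1$ with indices $p_{t-1},p_t$ is $\pm\dot z_{t-1}\,D_{t-1}\cdots D_1(Xx_{p_t})$. Its order is $e_{t-1}-1+\sigma_j-\sigma_{t-1}$, and (2) follows.

For (3), let $X$ vanish at $P$ and put $\chi_j=(D_jXz_j)(P)$. Write $L(f)$ for the limit of $Xf/f$ along $\gamma$, when it exists. If $f(P)\ne0$, then $L(f)=0$. If $f$ is a germ on $M(j-1)$ vanishing at $P$, and $L(D_jf)$ exists, then (\ref{commutator}) and l'H\^opital's rule give $L(f)=\chi_j+L(D_jf)$. Apply this to $z_l-z_l(P)$, regarded first as a function on $M(l-1)$ and then as a function on $M(l)$. As in the proof of Lemma \ref{orders}, we obtain
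$$
\chi_l=\chi_{l+1}+\dots+\chi_{\pi(l)}\qquad\text{whenever }\pi(l)\le k .
$$
So $(\chi_1,\dots,\chi_i)$ is determined linearly by the entries $\chi_l$ with $l\le i<\pi(l)$, and there are $|A_i|+1$ of these. On the other hand, by (\ref{triangular}), a field showing that $t\in E_t$ has $\chi_1=\dots=\chi_{t-1}=0$ and $\chi_t\ne0$. Distinct $t\le i$ therefore give independent vectors.
\end{proof}

Finally we compare bases of different dimensions.

\begin{lemma} \label{monotone}
Suppose that $W$ is a code word for a base dimension $m'$, where $2\le m'\le m$. Then its stratum in $F(m,k)$ has at least as many moduli as its stratum in $F(m',k)$.
\end{lemma}

\begin{proof}
In the smaller stratum choose a constructible set $Y$, contained in one chart, on which $n$ and the orbit dimension $i$ are constant and for which $\dim Y-i$ is the number of moduli. Embed it in $F(m,k)$ by setting $x_q^j=0$ for all $q>m'$ and all $j$. By (\ref{equations}) the code word is unchanged.

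On the locus where these coordinates vanish, (\ref{lift}) splits into the formulas for dimension $m'$ and the formulas $v_q^j=D_j\cdots D_1v_q^0$ for $q>m'$. So the orbit of a point of $Y$ now has dimension $i+(m-m')n$. The substitutions $x_q\mapsto x_q+f_q(x_1,\dots,x_{m'})$, for $q>m'$, give $x_q^j$ the value $(D_j\cdots D_1f_q)(P)$ and fix the other coordinates. They therefore sweep $Y$ onto a set of dimension $\dim Y+(m-m')n$.
\end{proof}

%%%%%%%%%%%%
\section{Proof of the main theorem} \label{proof}

\subsection*{Individual strata}
By Lemma \ref{trivial}(1), fields with coefficients in $\fm^{r+1}$ vanish at $P$. By (\ref{powers}) and Lemma \ref{stabilizer}(2), the set $E_t$ omits $j_1,\dots,j_{r-1}$ whenever $t>1$. Together with (\ref{orbitbound}), these facts prove part (1).

For part (2), we may assume that $w\ge2$, and then by Lemma \ref{monotone} that $m=w$. Let $G_j\subset G$ be the stabilizer of $P_j$. Let $Y_j$ be the set of points over $P_{j-1}$ having the same code word as $P_j$. The codimension of $G\cdot P$ in $S_W$ is the sum of the codimensions of the orbits $G_{j-1}\cdot P_j$ in $Y_j$.

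Suppose that $b=|A_{j-1}|-|A_j|$ is positive. Then $Y_j$ avoids exactly $b+1$ critical hyperplanes, each of which is invariant under $G_{j-1}$. The ratios of their equations define a surjection $Y_j\to(\CC^*)^b$ whose fibers are affine spaces of equal dimension. The group $G_{j-1}$ acts on the target by translations, through a homomorphism $\psi:G_{j-1}\to(\CC^*)^b$ whose kernel contains $G_j$. Writing $\rk$ for the dimension of a maximal torus, we have
$$
\dim\psi(G_{j-1})=\rk G_{j-1}-\rk\ker\psi\le\rk G_{j-1}-\rk G_j .
$$
The codimension at level $j$ is at least $b-\dim\psi(G_{j-1})$. Summing, we see that every orbit in $S_W$ has codimension at least $\beta-\rk G=\beta-m$. This proves part (2).

\subsection*{A dimension count}
We turn to the upper bound in part (3). Divide $F(m,k)$ into finitely many invariant constructible sets $Z$ on which $W$, $J$, $H$, and the orbit dimension are constant. We must bound $\dim Z-\dim G\cdot P$ for $P\in Z$.

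Put $h_q=\infty$ for $d<q\le m$. Let $\Sigma$ be the set of points of $Z$ at which $\pos x_q=h_q$ for all $q$. For $P\in Z$ and $g=(g_1,\dots,g_m)\in G$, we have $gP\in\Sigma$ exactly when each $g_q$ has position $h_q$ at $P$. Such a $g$ exists: functions of positions $h_1,\dots,h_d$ form a basis of $\fm/(\fm^2+K)$, and elements of $K$ complete them to a coordinate system. For fixed $P$, these $g$ form an open subset of the linear space of jets defined by $\pos g_q\ge h_q$. For fixed $g$, the points $P$ form the set $g^{-1}\Sigma$. Computing the dimension of the set of pairs $(P,g)$ in these two ways, we find
\begin{equation} \label{slice}
\dim Z=\dim\Sigma+\sum_{q=1}^m\#\{j\in J:j<h_q\} .
\end{equation}

Assign a chart to each point of $\Sigma$, level by level, reusing an earlier index whenever possible and taking the smallest index when there is a choice. (This rule is modeled on Mormul's least upward jumps rule \cite{Mor09}.) It divides $\Sigma$ into finitely many constructible pieces. Choose a piece of largest dimension and a point $P$ in it. For its chart, put
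$$
\rho=|T|,\qquad c=\sum_{j\notin T}|A_j| .
$$

If $t\in T$, then $D_t\cdots D_1x_{p_t}=1$. So an index $q$ cannot be used before level $h_q$, and in particular $\rho\le d$. The coordinates $x_q^j$ with $j<h_q$ vanish on the piece. This leaves $\#\{h\in H:h\le j\}-1$ new coordinates at level $j$. If $j\notin T$, then $|A_j|$ of them vanish by (\ref{equations}). If $j$ is the $a$th element of $T$, then the $a-1$ with previously used indices vanish, by the choice of chart. Hence
$$
\dim\Sigma\le\sum_{h\in H}(k-h+1)-k-c-\binom\rho2 .
$$

We combine this with (\ref{slice}) and (\ref{orbitbound}). The element $h_a$ of $H$ contributes $k-h_a+1-\#\{j\in J:j\ge h_a\}$. This is the number of levels above $h_a$ that are not in $J$, and since $h_a\ge j_a$ it is at most $k-n-(j_a-a)$. With $\varepsilon_a=\#\{t\in T:j_a\in E_t\}$, we conclude that $\dim Z-\dim G\cdot P$ is at most
\begin{equation} \label{psi}
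\Psi=d(k-n)-\sum_{a=1}^d(j_a-a)+\sum_{a=1}^n\varepsilon_a-k-c-\binom\rho2 .
\end{equation}

\subsection*{The upper bound}
By Lemma \ref{stabilizer}(1), $\varepsilon_a\le j_a$. Let $\delta$ be the number of $a\le\rho$ for which equality holds. Define nonnegative integers
$$
\ell_a=\max\{0,\,j_a-1-\varepsilon_a\}\quad(a\le\rho),\qquad \ell_a=\rho-\varepsilon_a\quad(\rho<a\le n).
$$
Then (\ref{psi}) becomes
\begin{equation} \label{psitwo}
\Psi=Q+\delta-c-\sum_{\rho<a\le d}(j_a-a)-\sum_{a=1}^n\ell_a,
\end{equation}
where $Q=d(k-n)+\rho(n-\rho)-k$. Since
\begin{equation} \label{phi}
\varphi(d)=d(k-d-1)+\lfloor(d+1)^2/4\rfloor-k
\end{equation}
and $\rho(d+1-\rho)\le\lfloor(d+1)^2/4\rfloor$, we have
\begin{equation} \label{Q}
Q\le\varphi(d)-(n-d-1)(d-\rho).
\end{equation}

We need three more estimates. First, if $\varepsilon_a=j_a$, then $1,\dots,j_a$ all belong to $T$ and $j_a\in E_{j_a}$. Lemma \ref{stabilizer}(3) thus gives $\delta\le|A_i|+1$ for every $i\notin T$, whence
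\begin{equation} \label{delta}
c\ge(\delta-1)(k-\rho).
\end{equation}
Second, $re_1>\sigma_k-e_1\ge k-1$, while $r\le2^{r-1}$ and $e_1\le2^{c+\rho-1}$ by Lemma \ref{growth}. Hence
\begin{equation} \label{log}
\log_2k\le c+\rho+r-2 .
\end{equation}
Third, put $d_*=\lfloor2k/3\rfloor$. The difference $\varphi(d+1)-\varphi(d)=k-1-\lceil3d/2\rceil$ is nonnegative for $d<d_*$, nonpositive for $d=d_*$, and at most $-1$ for $d>d_*$. So for $d\le\min\{m,k\}$ we have $\varphi(d)\le\Phi=\Phi(m,k)$, and
\begin{equation} \label{compare}
\varphi(d)-\log_2(k-d+1)\le\Phi-\log_2(k/3).
\end{equation}
Indeed, $k-d+1\ge k/3$ for $d\le d_*+1$, and from there on the left side is nonincreasing.

The desired bound $\Phi-\log_2k+4$ is positive, because $\Phi\ge\varphi(2)=k-4$. If $\rho=1$, then $W=R^k$, and $S_W$ is the single orbit of nonsingular curvilinear data. If $\rho=k$, then $d=n=k$ and $\Psi\le\delta-k\le0$. We may therefore assume that $2\le\rho<k$. In each of the first two cases below we prove
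\begin{equation} \label{goal}
\Psi\le\varphi(d)-\log_2(k-d+1)+2,
\end{equation}
which suffices by (\ref{compare}).

\smallskip
\emph{Case 1: $n=d$ or $\delta\ge2$.} If $n=d$, then $r=1$ by (\ref{powers}), so $e_1>e_2+\dots+e_k$ and $\pi(1)=k+1$. Then $2\in A_j$ for every $j\ge2$, and $c\ge k-\rho$. Using this when $\delta\le1$, and (\ref{delta}) when $\delta\ge2$, we get $\delta-c\le2-(k-\rho)$. Now (\ref{psitwo}) and (\ref{Q}) give $\Psi\le\varphi(d)+2-(k-d)$, which implies (\ref{goal}).

\smallskip
\emph{Case 2: $n>d>\rho$ and $\delta\le1$.} Put $j=j_{\rho+1}$, $y=j-\rho-1$, and $\ell=\ell_{\rho+1}$. Then
$$
\Psi\le\varphi(d)+1-\bigl(c+\ell+y+(n-d-1)\bigr).
$$
If $\ell\ge\rho-1$, the quantity subtracted is at least $c+\rho+r-3\ge\log_2k-1$, by (\ref{powers}) and (\ref{log}). This gives (\ref{goal}).

Suppose instead that $\ell\le\rho-2$. Only $\ell$ of the sets $E_t$ omit $j$. So $j\in E_t$ for one of the $\ell+1$ largest elements $t$ of $T$, and this $t$ exceeds $1$. Lemmas \ref{growth} and \ref{stabilizer}(2) give
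$$
2^{c+\ell+1}\ge e_{t-1}\ge k-j+2 .
$$
Therefore $2^{c+\ell+y+1}\ge k-j+2+y=k-\rho+1\ge k-d+1$, and again (\ref{goal}) holds.

\smallskip
\emph{Case 3: $n>d=\rho$ and $\delta\le1$.} Here $Q=\varphi(d)-\lfloor(\rho-1)^2/4\rfloor\le\varphi(d)-(\rho-2)$. For $a\le r-1$ we have $\varepsilon_a\le1$, by (\ref{powers}) and Lemma \ref{stabilizer}(2). So $\ell_a\ge1$ for $3\le a\le r-1$. By (\ref{psitwo}) and (\ref{log}),
$$
\Psi\le\varphi(d)-(\rho-2)+1-c-(r-3)\le\Phi-\log_2k+4 .
$$
This completes the proof of the upper bound.

\subsection*{The lower bound}
For $k\le7$ we have $\Phi\le\lceil k(k-4)/3\rceil\le7$, and there is nothing to prove. Let $k\ge8$. By Lemma \ref{monotone} we may assume that $m\le\lfloor2k/3\rfloor$, so that $\Phi=\varphi(m)$. Put $\rho=\lfloor m/2\rfloor+1$. Then
$$
2\le\rho\le m,\qquad \rho(m+1-\rho)=\lfloor(m+1)^2/4\rfloor,\qquad k-\rho\ge5 .
$$
Let $a$ be the least positive integer for which $b=k-\rho-3-2a$ is at most $2^{a-1}+1$. If $a=1$, then $b\ge0$. If $a>1$, then minimality gives $b\ge2^{a-2}$. In both cases $b\ge0$ and $a<\log_2k+2$.

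Consider the code word
$$
W=U_\rho\,R\,V\,V\,(VR)^a\,R^b
$$
of length $k$, where a $V$ in place $j$ stands for $V_j$. By (\ref{dimstratum}),
\begin{equation} \label{extremal}
\dim S_W=(m-1)k-\binom\rho2-a-2 .
\end{equation}
Relation (\ref{proximity}) gives
$$
e_{\rho+1}=5\cdot2^{a-1},\quad e_{\rho+2}=3\cdot2^{a-1},\quad e_{\rho+3}=2^a,\quad \sigma_k-\sigma_{\rho+3}=2^{a+1}-2+b .
$$
Put $u=e_{\rho+1}$. Then $e_i=2^{\rho-i}u$ for $i\le\rho$, we have $\sigma_{\rho+1}=2e_1$, and
\begin{equation} \label{tail}
\sigma_k-\sigma_{\rho+1}=9\cdot2^{a-1}+b-2<2u .
\end{equation}

We bound the dimension of an arbitrary orbit $G\cdot P$ in $S_W$. By Lemma \ref{flag} we may assume that $P_\rho$ is the origin of $\cC(12\dots\rho)$. Then $\pos x_q=q$ for $q\le\rho$, and $\pos x_q>\rho$ otherwise. Every monomial of degree at least two, other than $x_1x_1$ and $x_1x_2$, has order at least $2e_1+2u>\sigma_k$. If $\rho\ge3$, the same is true of $x_1x_2$. Thus $n\le m+1$ if $\rho\ge3$. If $\rho=2$, then $n\le m+2$ and $m-\rho\le1$. In either case
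$$
(m-\rho)n\le(m-\rho)(m+1)+1 .
$$

By Lemma \ref{trivial} and (\ref{tail}), the field $f\,\partial/\partial x_q$ vanishes at $P$ if $f\in K$, or if $q\le\rho$ and $\ord f\ge\sigma_q+2u$. Now $e_{q+1}\ge2u$ for $q\le\rho-2$, and
$$
e_\rho+e_{\rho+1}=e_{\rho+1}+e_{\rho+2}+e_{\rho+3}=2u .
$$
So it suffices that $\pos f>q$ when $q\le\rho-2$, that $\pos f>q+1$ when $q=\rho-1$, and that $\pos f>q+2$ when $q=\rho$. The condition $\pos f>j$ has codimension at most $j$ in $\fm$. Therefore
$$
\dim G\cdot P\le\binom{\rho+1}2+3+(m-\rho)n\le\binom{\rho+1}2+(m-\rho)(m+1)+4 .
$$
Subtracting this from (\ref{extremal}) and using (\ref{phi}), we obtain
$$
\mu(S_W)\ge\varphi(m)-a-6>\Phi-\log_2k-8 .
$$
This completes the proof of Theorem \ref{main}.

%%%%%%%%%%%%
\section{Counting strata with few moduli} \label{counting}

For a fixed base, part (2) of Theorem \ref{main} is sharp on enough strata to give the correct order of magnitude for their number.

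\begin{theorem} \label{count}
Fix $m\ge2$ and $\nu\ge0$. There are positive constants $C_1$ and $C_2$ such that, for all large $k$, the number of code words $W$ of length $k$ with $\mu(S_W)=\nu$ lies between $C_1k^{m+\nu}m^k$ and $C_2k^{m+\nu}m^k$. In particular, the number of strata consisting of finitely many orbits has order of magnitude $k^mm^k$.
\end{theorem}

\begin{proof}
Put $b=m+\nu$. Call a symbol $V_A$ \emph{full} if $|A|=m-1$. Implied constants will depend only on $m$ and $\nu$.

If $\mu(S_W)=\nu$, then $\beta\le b$ by Theorem \ref{main}(2). So the sequence $|A_1|,\dots,|A_k|$ changes value at most $2b+m$ times. It has at most $b+1$ maximal runs of the value $m-1$, since each of them except the last is followed by a decrease. Suppose that exactly $l$ symbols are not full. There are $O(1)$ choices for the values of the successive runs, $O(k^b)$ choices for the lengths of the full runs (whose sum is $k-l$), and at most $(l+1)^{2b+m+1}$ choices for the other lengths. If $|A_j|=|A_{j-1}|$, there are $|A_j|+1$ choices for $A_j$ given $A_{j-1}$; otherwise there are at most $2^m$. The number of words is therefore
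$$
O\Bigl(k^b\sum_{l\ge0}(l+1)^{2b+m+1}(m-1)^l\,m^{k-l}\Bigr)=O(k^bm^k).
$$

For the lower bound, start from the word $U_m$ and the origin of $\cC(12\dots m)$. After a full symbol, all $m$ coordinate hyperplanes are critical. We extend the word and the chart by steps of two kinds, each ending in a full symbol.
\begin{itemize}
\item A \emph{short step} appends one of the $m$ indices to the chart and sets all new coordinates equal to zero. The $m$ choices give distinct full symbols.
\item A \emph{long step} appends three indices $p,p,q$, with $p\ne q$, at levels $j-1,j,j+1$. It requires $x_q^j\ne0$ and sets all other new coordinates equal to zero. The three subscripts have cardinalities $m-1,m-2,m-1$.
\end{itemize}
By the description of the critical hyperplanes, the stated conditions on the coordinates are exactly those imposed by the new symbols. Use $b$ long steps and $k-m-3b$ short ones. The resulting word $W$ has $\beta=b$ and $w=m$, so $\mu(S_W)\ge\nu$. The fiber of $S_W\to S_{U_m}$ over the origin is $(\CC^*)^b$, and the diagonal torus of $GL_m$ acts on it by one character for each long step.

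The weights of the active coordinates at any level form a basis of the character lattice, since passing to the next level subtracts one of them from all the others. If they are $\lambda_1,\dots,\lambda_m$ just before a long step, then the nonzero coordinate of that step has weight $\lambda_q-2\lambda_p$. These vectors, for all $p\ne q$, span $\mathbb Q^m$. We can therefore choose the pair $(p,q)$ in each long step, as a function of the preceding steps, so that the first $m$ characters are independent. The torus orbits in the fiber then have dimension $m$. Since $S_{U_m}$ is a single orbit, every orbit in $S_W$ has codimension at most $b-m$. Thus $\mu(S_W)=\nu$.

The places of the long steps and the indices of the short steps are arbitrary, and different choices give different words. We obtain $\binom{k-m-2b}{b}m^{k-m-3b}$ words, as required.
\end{proof}

If we allow any number of long steps, with one choice of $(p,q)$ in each, the number $a_k$ of words of length $k$ so constructed satisfies $a_k=ma_{k-1}+a_{k-3}$. The exponential growth rate of this sequence exceeds $m$. Hence, for fixed $m$ and $\nu$, the strata with at most $\nu$ moduli form an exponentially small fraction of all strata.

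\end{document}
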